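\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{question}{\textbf{Question}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{proposition}{\textbf{Proposition}}

\def\A {\mathcal{A}}
\def\a {\alpha}
\def\Z {\mathbb{Z}}
\def\Q {\mathbb{Q}}
\def\R {\mathbb{R}}
\def\C {\mathbb{C}}
\def\QQ {\overline{\Q}}
\def\e {\epsilon}

\numberwithin{equation}{section}

\begin{document}

\title[OPTIMAL DEGREES AND HEIGHTS IN A PROBLEM OF K. MAHLER]{OPTIMAL DEGREES AND HEIGHTS OF IMAGES AND PREIMAGES IN A PROBLEM OF K. MAHLER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1976, K. Mahler asked for a transcendental entire function with rational coefficients under which algebraic numbers have only algebraic images and preimages. Marques and Moreira showed that uncountably many exist. We determine how small the degrees and the heights of these images and preimages can be. We construct uncountably many solutions $f$ such that $f^{-1}(K)=K$ for every number field $K$ containing $i$, and such that, in every number field of degree $d$, an element of height $H$ has its image, and its preimages in any fixed disc, of logarithmic height $O(H^{2d}\omega(H))$. Here $\omega$ tends to infinity as slowly as we please. The same functions satisfy analogous bounds on the set of all numbers of degree at most $d$, and all this holds for every derivative. Each of the height bounds, taken alone, admits at most countably many solutions when $\omega$ is bounded.
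\end{abstract}

\maketitle

\section{Introduction}

An analytic function $f$ is called \textit{transcendental} when no nonzero $P\in\C[x,y]$ satisfies $P(z,f(z))=0$ identically. For an entire function, this just means that it is not a polynomial.

The transcendence of a function says little about its values. In 1895, St\"ackel \cite{St1} confirmed a claim of Weierstrass by building transcendental entire functions which map $\QQ$ into itself. In 1902 he found a transcendental germ which, together with its inverse, is algebraic at all algebraic points near the origin \cite{St2}. Mahler \cite[p.~53]{Mah} then asked for a transcendental entire function $f$, with rational coefficients, such that $f(\QQ)\cup f^{-1}(\QQ)\subseteq\QQ$. Marques and Moreira \cite{MM2} proved that there are uncountably many. They later replaced $\QQ$ by other countable dense sets \cite{MM3}, and Alves \cite{Al} obtained Mahler's property for all derivatives at once. These theorems are qualitative: they bound neither the degree nor the height of a preimage.

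More is known if one looks only at images. Van der Poorten \cite{vdP} constructed transcendental entire functions which, with all their derivatives, map every number field into itself. Marques and Moreira \cite{MM1} constructed some for which $f(p/q)$ is rational with denominator less than $q^{8q^2}$, for $q>1$. In the opposite direction, Marques \cite{Mar} recently proved that an entire function must be a polynomial if its values at the rationals $r\in[0,1]$ have bounded degree and satisfy $H(f(r))\ll H(r)^t$, where $H$ is the absolute Weil height. Related results on heights can be found in the papers of Surroca \cite{Su} and Lombardo \cite{Lo}. All this suggests a quantitative form of Mahler's problem.

\begin{question}\label{q1}
For the solutions of Mahler's problem, how small can the degrees and the heights of the images and of the preimages of algebraic numbers be?
\end{question}

To state our answer, put $h=\log H$. By a \textit{class} we mean a set $\A\subseteq\QQ$ of one of the following two kinds, each with its own exponent $\kappa$:
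\begin{itemize}
\item a number field of degree $d$, with $\kappa=2d$;
\item the set $\QQ_d$ of all numbers of degree at most $d$, with $\kappa=d(d+1)$.
\end{itemize}
By the asymptotic formulas of Schanuel \cite{Sc} and of Masser and Vaaler \cite{MV},
\begin{equation}\label{count}
\#\{\a\in\A: H(\a)^{\kappa}\le T\}\asymp_{\A}T\qquad(T\ge1).
\end{equation}
We say that a pair $(x,y)$ of algebraic numbers is \textit{tight} if
\[
\Q(x)=\Q(y),\qquad\text{or else}\qquad x\notin\R,\quad y\in\R\quad\text{and}\quad\Q(x)=\Q(y,i).
\]

\begin{theorem}\label{1}
Let $\omega:[1,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There are uncountably many transcendental entire functions
\[
f(z)=\sum_{n=0}^{\infty}a_nz^n,\qquad a_n\in\Q\setminus\{0\},
\]
such that, for every $s\ge0$, every class $\A$ and every $R>0$:
\begin{itemize}
\item[(a)] if $\a\in\C$ and one of the numbers $\a$, $f^{(s)}(\a)$ is algebraic, then so is the other, and the pair $(\a,f^{(s)}(\a))$ is tight;
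\item[(b)] $h(f^{(s)}(\a))\ll_{f,s,\A}H(\a)^{\kappa}\,\omega(H(\a))$, for all $\a\in\A$;
\item[(c)] $h(\a)\ll_{f,s,\A,R}H(\beta)^{\kappa}\,\omega(H(\beta))$, whenever $f^{(s)}(\a)=\beta\in\A$ and $|\a|\le R$;
\item[(d)] $h(a_n)\ll_f n\,\omega(n)$, for all $n\ge1$.
\end{itemize}
\end{theorem}

In particular, $f^{-1}(K)=K$ for all fields $\Q(i)\subseteq K\subseteq\QQ$ at once. For rational $r$, every solution of $f(z)=r$ lies in $\Q(i)$, and those in a fixed disc have logarithmic height $O(H(r)^2\omega(H(r)))$.

The second alternative in the definition of tightness cannot be dropped. Indeed, if $f$ took no rational value in the upper half-plane, then $\operatorname{Im}f$ would have constant sign there, because $f$ is open. The formula $a_nr^n=\frac2\pi\int_0^\pi\operatorname{Im}f(re^{i\phi})\sin n\phi\,d\phi$ would then give $|a_n|r^n\le n|a_1|r$ for all $r>0$ and $n\geq 1$, which is absurd. The dependence on $R$ in (c) is forced by the theorems of Picard and Northcott. Also, (d) fails for bounded $\omega$, since $h(a_n)\ge-\log|a_n|$ and $f$ is entire.

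Our second result shows that (b) and (c) are sharp as well, each one separately. For a class $\A$ and any positive function $\omega$, let $\mathcal I(\A,\omega)$ be the set of transcendental entire functions $f$, with arbitrary complex coefficients, such that $f(\A)$ consists of algebraic numbers of bounded degree and (b) holds for $s=0$. Similarly, let $\mathcal P(\A,\omega)$ be the set of those such that $f^{-1}(\A)$ consists of algebraic numbers of bounded degree and (c) holds for $s=0$ and every $R$.

\begin{theorem}\label{2}
Let $\A$ be a class.
\begin{itemize}
\item[(a)] If $\omega$ is bounded, then $\mathcal I(\A,\omega)$ and $\mathcal P(\A,\omega)$ are at most countable.
\item[(b)] If $\A$ is a number field, then $\mathcal I(\A,\omega)$ is empty when $\omega(H)=O(1)$, and $\mathcal P(\A,\omega)$ is empty when $\omega(H)=o(1)$.
\item[(c)] If $\A=\QQ_d$, then $\mathcal I(\A,\omega)$ is empty when $\omega(H)=O(1/\log H)$, and $\mathcal P(\A,\omega)$ is empty when $\omega(H)=o(1/\log H)$.
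\end{itemize}
\end{theorem}

Thus, for nondecreasing $\omega\geq1$, each of the bounds (b) and (c) of Theorem~\ref{1} has uncountably many solutions if and only if $\omega$ is unbounded, and the exponent $\kappa$ cannot be lowered even for a single function. We do not know whether the countable sets in Theorem~\ref{2}(a) are always empty.

We borrow from \cite{MM2} the scheme of adding polynomials which vanish at the points already treated, and of using Rouch\'e's theorem to keep out new preimages. As in \cite{MM3}, preimages are moved to nearby points of the desired set. The difficulty here is to treat about $N$ points at a time with precision only $e^{-O(N)}$. For this we must show that the preimages, whose position is not known in advance, stay well separated. The last two parts of Theorem~\ref{2} are proved by Schneider's method, in the spirit of \cite{Wa}. In the case of a number field, powers of $z$ are replaced by partial fractions.

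\section{The proof of Theorem \ref{1}}

We use freely the rules $h(x\pm y)\le h(x)+h(y)+\log2$, $h(xy)\le h(x)+h(y)$ and $h(1/x)=h(x)$, and Liouville's inequality $|\log|x||\le[\Q(x):\Q]\,h(x)$, for $x\ne0$. A set is \textit{symmetric} if it is closed under complex conjugation. For a power series $u=\sum u_lz^l$ and a finite set $X\subseteq\C$, we write
\[
\|u\|_m=\sum_l|u_l|(m+5)^l,\qquad P_X(z)=\prod_{x\in X}(z-x),\qquad E(X,z)=\sum_{x\in X\setminus\{z\}}\log^+\frac1{|z-x|}.
\]
Points close to $0$ or to $\infty$ cost more than the others, and we measure this by the weight $w(z)=1+|\log|z||$, for $z\neq 0$. Note that
\begin{equation}\label{weight}
|z|/2\ge e^{-w(z)},\qquad\text{and}\qquad w(z)/2\le w(x)\le2w(z)\quad\text{if }|x-z|\le|z|/2 .
\end{equation}
For an integer $N\ge1$, a finite symmetric set $X\subseteq\C\setminus\{0\}$ is \textit{$N$-regular} if
\[
\sum_{x\in X}w(x)\le N\qquad\text{and}\qquad E(X,x)\le Nw(x)\quad\text{for all }x\in X.
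\]
In this case $\#X\le N$, each $x\in X$ is at distance at least $e^{-Nw(x)}$ from the other points of $X\cup\{0\}$, and we have $|P_X(0)|\ge e^{-N}$ and $\|P_X\|_m\le e^{O_m(N)}$.

For a class $\A$, let $\A(N)$ be the set formed by the nonzero $\a\in\A$ with $H(\a)^\kappa\le Nw(\a)$ and by their complex conjugates.

\begin{lemma}\label{classes}
For $N\ge2$ and $\a\in\A(N)$ we have, with constants depending only on $\A$,
\[
h(\a)\ll\log N,\qquad\sum_{x\in\A(N)}w(x)\ll N,\qquad E(\A(N),\a)\ll N.
\]
\end{lemma}

\begin{proof}
We first show that, for $z\in\C$, $0<r\le1$ and $T\ge1$,
\begin{equation}\label{local}
\#\{\a\in\A:H(\a)^\kappa\le T,\ |\a-z|\le r\}\ll rT+T^{1-1/\kappa}.
\end{equation}
Let $\A=K$ be a number field. For $\a\in K$, the ideal $\{b\in\mathcal O_K:b\a\in\mathcal O_K\}$ has norm $H(\a)^d/\prod_\sigma\max\{1,|\sigma\a|\}$, where $\sigma$ runs over the embeddings of $K$ in $\C$. By Minkowski's theorem, it contains some $b\ne0$ with $|\sigma b|\ll H(\a)/\max\{1,|\sigma\a|\}$ for all $\sigma$. Hence
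\begin{equation}\label{mink}
\a=a/b,\quad\text{with } a,b\in\mathcal O_K\text{ having all conjugates }O(H(\a)).
\end{equation}
Put $V=T^{1/(2d)}$. In (\ref{local}) there are $O(V^d)$ choices for $b$. For each one, the condition $|a-bz|\ll rV$ leaves $O(V^{d-1}(1+rV))$ choices for $a$, as required.

Let now $\A=\QQ_d$ and $V=T^{1/(d+1)}$. Replacing $\a,z$ by their inverses if necessary, we may assume that $|z|\le2$. Each $\a$ in (\ref{local}) is a root of a nonzero $P\in\Z[x]$ of degree at most $d$, with coefficients $O(V)$ and $|P(z)|\ll rV$. Given the other coefficients, there are $O(1+rV)$ choices for the constant term. So there are $O(V^d(1+rV))$ such polynomials, and (\ref{local}) follows again.

If $\a\in\A(N)$, then $H(\a)^2\le N(1+d\,h(\a))\le dNH(\a)$. So $h(\a)$ and $w(\a)$ are $O(\log N)$. If $\lfloor w(\a)\rfloor=j$, then $H(\a)^\kappa\le2jN$, and $\a$ or $1/\a$ has modulus at most $e^{1-j}$. By (\ref{local}), there are $O(e^{-j}jN+jN^{1-1/\kappa})$ such $\a$. Summing over $j\ll\log N$, we get the second assertion.

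If we count only the points in a disc of radius $r\le1$, we may replace $e^{-j}$ by $\min\{r,e^{-j}\}\le r^{1/2}e^{-j/2}$. So such a disc contains $O(r^{1/2}N+N^{1-1/\kappa}\log^2N)$ points of $\A(N)$. By Liouville's inequality, distinct points of $\A(N)$ are at least $N^{-c}$ apart, with $c=c(\A)>0$. Therefore
\[
E(\A(N),\a)=\int_{N^{-c}}^1\#\{x\in\A(N):0<|x-\a|\le r\}\,\frac{dr}r\ll N.\qedhere
\]
\end{proof}

\begin{lemma}\label{union}
Let $X$ be $N$-regular, and let $z\ne0$ satisfy $|z-x|\ge e^{-Nw(x)}$ for all $x\in X\setminus\{z\}$. Then $|z-x|\ge e^{-2Nw(z)}$ for all these $x$, and $E(X,z)\le5Nw(z)$. If $Z$ is an $N$-regular set of such points $z$, then $X\cup Z$ is $11N$-regular.
\end{lemma}

\begin{proof}
The first assertion follows from (\ref{weight}), by separating the cases $|z-x|\ge|z|/2$ and $|z-x|<|z|/2$. The second is clear if $z\in X$, or if $|z-x|\ge|z|/2$ for all $x\in X$. Otherwise, let $x\in X$ be nearest to $z$. Then $w(x)\le2w(z)$, and $|z-x'|\ge|x-x'|/2$ for all $x'\in X$. Hence
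\[
E(X,z)\le Nw(x)+E(X,x)+N\log2\le5Nw(z).
\]
Finally, the first assertion allows us to apply the second with $Z$ and $2N$ in place of $X$ and $N$. This gives $E(Z,x)\le10Nw(x)$ for $x\in X$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{approx}
Let $\theta\in\QQ_D$ and $\xi\in\C$, with $\xi$ real if $\theta$ is real. Suppose that $L\ge1$, $h(\theta)\le L$ and $|\xi|\le e^L$. Then there is $y\ne0$ with $\Q(y)=\Q(\theta)$, $|y-\xi|\le e^{-L}$ and $h(y)\ll_DL$.
\end{lemma}

\begin{proof}
Write $\xi=a+b\theta$ with $a,b\in\R$, taking $b=0$ if $\theta$ is real. Liouville's inequality, for $\theta$ and $\theta-\overline\theta$, gives $|\theta|,|a|,|b|\le e^{O(L)}$. Put $q=\lceil2(1+|\theta|)e^L\rceil$. We take $y=a'+b'\theta$, where $a',b'\in q^{-1}\Z$ are within $2/q$ of $a,b$ and are chosen so that $b'y\ne0$.
\end{proof}

\begin{lemma}\label{interp}
For each $m\geq 1$ there is $c_0=c_0(m)\geq1$ with the following property. Let $X$ be $M$-regular and, for $x\in X$ and $0\le j<m$, let $b_{x,j}\in\C$ satisfy $b_{\overline x,j}=\overline{b_{x,j}}$ and $|b_{x,j}|\le e^{-c_0Mw(x)}$. Then there is $u\in z^M\R[z]$ with $\deg u\le(m+1)M$, $\|u\|_{m+1}\le e^{-M}$ and $u^{(j)}(x)=b_{x,j}$ for all $x$ and $j$.
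\end{lemma}

\begin{proof}
Put $G_x(z)=z^M\prod_{x'\in X\setminus\{x\}}(z-x')^m$, and let $T_x$ be the Taylor polynomial at $x$, to order $m-1$, of
\[
G_x(z)^{-1}\sum_{j<m}b_{x,j}(z-x)^j/j!.
\]
Then $u=\sum_xG_xT_x$ lies in $z^M\R[z]$ and has the required degree and derivatives. On the disc $|z-x|\le\frac12e^{-Nw(x)}$, each linear factor of $G_x$ has at least half the modulus it has at $x$. So $|G_x(z)|\ge e^{-O_m(Mw(x))}$ there. By Cauchy's estimates,
\[
\|G_xT_x\|_{m+1}\le\|G_x\|_{m+1}\|T_x\|_{m+1}\le e^{O_m(Mw(x))}\max_j|b_{x,j}|,
\]
and it suffices to take $c_0$ large.
\end{proof}

Our function will be a limit of polynomials. A \textit{stage of level $m$ and size $N$} is a triple $(p,X,n)$, where $p\in\R[z]$ and
\begin{itemize}
\item[(i)] $\deg p\le N$, $n\le N$, and the coefficients of $1,z,\ldots,z^{n-1}$ in $p$ are nonzero rationals of logarithmic height at most $N$;
\item[(ii)] $X$ is an $N$-regular subset of $\QQ_{2m}$, and $h(x)\le Nw(x)$ for $x\in X$;
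\item[(iii)] for $x\in X$ and $0\le j<m$, the pair $(x,p^{(j)}(x))$ is tight, and $h(p^{(j)}(x))\le Nw(x)$;
\item[(iv)] for $x\in X$, at most one of $p(x),p'(x),\ldots,p^{(m-1)}(x)$ vanishes.
\end{itemize}
It is then also a stage of any larger size. A stage $(\tilde p,\tilde X,\tilde n)$ \textit{extends} it if $X\subseteq\tilde X$, $n\le\tilde n$ and $z^nP_X^m$ divides $\tilde p-p$.

Fix a list $\A_1,\A_2,\ldots$ of all classes, repetitions allowed, such that $\A_l\subseteq\QQ_l$. The key fact is that all conditions of size $N$ can be imposed while the size grows only by a constant factor.

\begin{proposition}\label{round}
For $m\ge3$ and $B\ge1$, there is an integer $C=C(m,B)\ge2$ with the following property. Let $(p,X,n)$ be a stage of level $m-1$ or $m$ and of size $N\ge C$, with $n\ge m$. Suppose that $\|p\|_m\le B$ and that the first $m$ coefficients of $p$ have logarithmic height at most $B$. Then it extends to a stage $(\tilde p,\tilde X,N+1)$ of level $m$ and size $CN$, with $\|\tilde p-p\|_{m+1}\le e^{-N}$, such that for $1\le l\le m$ and $0\le s\le m-3$:
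\begin{itemize}
\item[(1)] $\A_l(N)\subseteq\tilde X$;
\item[(2)] if $F$ is entire, $\|F-\tilde p\|_m\le e^{-N}$, and $F-\tilde p$ vanishes to order at least $m$ on $\tilde X\cup\{0\}$, then
\[
\{z:|z|\le m,\ F^{(s)}(z)-F^{(s)}(0)\in\A_l(N)\cup\{0\}\}\subseteq\tilde X\cup\{0\}.
\]
\end{itemize}
Moreover, there are two such extensions with different coefficients of $z^N$.
\end{proposition}

\begin{proof}
All constants in this proof depend only on $m$ and $B$, and $N$ is large in terms of them. We shall make $O(1)$ successive extensions. Each one has size $O(N)$ and changes the polynomial by at most $e^{-2N}$ in the norm $\|\cdot\|_{m+1}$. We keep the letters $p$ and $X$ for the current stage. Any two of the polynomials that occur are thus within $e^{-N}$ of each other, and at all times
\begin{equation}\label{bounded}
p^{(j)}(z)=O(1)\quad(j\le m,\ |z|\le m+4),\qquad|p^{(j)}(0)|\ge e^{-B}\quad(j<m).
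\end{equation}

\textit{Step 1: the coefficients.} Put $Q=(P_X/P_X(0))^m$, and choose a positive integer $q=e^{O(N)}$ with $\frac2q\sum_{k\le N}\|z^kQ\|_{m+1}\le e^{-2N}$. For $k=n,\ldots,N$ in turn, add to $p$ a term $\e_kz^kQ$, with $\e_k$ real and $|\e_k|\le2/q$, so that the coefficient of $z^k$ becomes a nonzero element of $q^{-1}\Z$. There are at least two choices each time. We get a stage $(p,X,N+1)$ of size $O(N)$.

\textit{Step 2: the images.} We first explain how to enlarge $X$. Let $M=O(N)$ be an integer with $M\ge2N$. Let $X'\supseteq X$ be an $M$-regular subset of $\QQ_{2m}$, with $h(x)=O(Nw(x))$ for $x\in X'$. For $x\in X'$ and $j<m$ we choose a target $y_{x,j}$ as follows. If condition (iii) of the current stage already covers $x$ and $j$, we take $y_{x,j}=p^{(j)}(x)$. Otherwise, we note that $|p^{(j)}(x)|\le e^{O(Nw(x))}$, because $\deg p=O(N)$. So Lemma~\ref{approx} gives a nonzero generator $y_{x,j}$ of $\Q(x)$ with
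\begin{equation}\label{target}
|y_{x,j}-p^{(j)}(x)|\le e^{-c_0Mw(x)},\qquad h(y_{x,j})=O(Nw(x)).
\end{equation}
We make conjugate choices at conjugate points. Lemma~\ref{interp} provides $u$ with $(p+u)^{(j)}(x)=y_{x,j}$, and then $(p+u,X',N+1)$ is an extension of level $m$ and size $O(N)$.

Note that, for one index $j=s$, we are free to prescribe the targets at the points of $X'\setminus X$. They need only respect conjugation, satisfy (\ref{target}), and form tight pairs $(x,y_{x,s})$. They may vanish without violating (iv).

By Lemma~\ref{classes}, Liouville's inequality and Lemma~\ref{union}, the set $X'=X\cup\A_l(N)$ is $O(N)$-regular. Enlarging $X$ in this way for $l=1,\ldots,m$, we obtain (1) and a stage of level $m$.

The remaining steps are carried out for each pair $(l,s)$ in turn. Put
\[
g=p^{(s)},\qquad Y=g(0)+(\A_l(N)\cup\{0\}).
\]
Then $Y$ is a symmetric subset of $\QQ_m$. By Lemma~\ref{classes}, for $\beta\in Y$,
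\begin{equation}\label{Y}
h(\beta)=O(\log N),\qquad E(Y,\beta)=O(N),\qquad\sum_{\beta'\in Y}\log(2+|\beta'|)=O(N).
\end{equation}
We record two facts about the functions $\phi=g'$ and $\phi=g-\beta$, with $\beta\in Y$. They hold at whichever stage is current.
\begin{itemize}
\item[(F1)] There are constants $\nu,\eta>0$ such that $\phi$ has at most $\nu$ zeros, with multiplicity, in $|z|\le m+3$, and such that each of the intervals $(m,m+1)$ and $(m+2,m+3)$ contains an $r$ with $|\phi|\ge\eta$ on $|z|=r$.
\item[(F2)] If $\phi(z)=0$, $|z|\le m+3$ and $x\in X\setminus\{z\}$, then $|z-x|\ge e^{-O(Nw(x))}$.
\end{itemize}
Indeed, (F1) is trivial for $g-\beta$ when $|\beta|$ is large. In the other cases, by (\ref{bounded}) and Montel's theorem, $\phi$ lies in a fixed compact family of holomorphic functions on $|z|<m+4$ with nonzero derivative at $0$. By Rouch\'e's theorem, (F1) holds uniformly near each member of this family, and hence on all of it. For (F2) we may assume that $|z-x|\le1$. By (iv), the order $j$ of $\phi$ at $x$ is at most $2$, and at most $1$ if $\phi=g'$. By (iii) and Liouville's inequality, $|\phi^{(j)}(x)|\ge e^{-O(Nw(x))}$. It remains to use
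\[
0=\phi(z)=\phi^{(j)}(x)(z-x)^j/j!+O(|z-x|^{j+1}).
\]

\textit{Step 3: moving the critical values away from $Y$.} Take $r\in(m+2,m+3)$ with $|g'|\ge\eta$ on $|z|=r$. Let $\zeta_1,\ldots,\zeta_k$, with $k\le\nu$, be the zeros of $g'$ in $|z|<r$ which are not in $X$, listed with multiplicity. By (\ref{bounded}) we have $|\zeta_j|\gg1$, so $w(\zeta_j)=O(1)$. By (F2) and Lemma~\ref{union}, the polynomial $P=z^{N+1}P_X^m$ satisfies $|P(\zeta_j)|\ge e^{-O(N)}$. Define
\[
v(z)=\frac{z^s}{s!}\Bigg(1-\prod_{j=1}^k\bigg(1-\frac{P(z)}{P(\zeta_j)}\bigg)^m\Bigg).
\]
This is a real polynomial of degree $O(N)$, divisible by $P$, with $\|v\|_{m+1}\le e^{O(N)}$. Moreover, $\prod_j(z-\zeta_j)^m$ divides $v-z^s/s!$. So $v^{(s)}(\zeta_j)=1$, and $\prod_j(z-\zeta_j)$ divides $v^{(s+1)}$.

Choose $\tau=e^{-O(N)}$ with $\tau\|v\|_{m+1}\le e^{-2N}$, and let $0\le t\le\tau$. The function $g'+tv^{(s+1)}$ retains the zeros $\zeta_j$, with at least their multiplicities. It also retains the zeros of $g'$ in $X$, which are simple by (iv). By Rouch\'e's theorem, it has exactly the same zeros as $g'$ in $|z|<r$. On the other hand, $g+tv^{(s)}$ takes the value $g(\zeta_j)+t$ at $\zeta_j$. As there are only $O(N)$ numbers $\beta-g(\zeta_j)$, with $\beta\in Y$, we can choose $t$ at distance $\gg\tau/N$ from all of them. We replace $p$ by $p+tv$, and keep writing $g=p^{(s)}$. Now
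\begin{equation}\label{critical}
|g(\zeta_j)-\beta|\ge e^{-O(N)}\qquad(1\le j\le k,\ \beta\in Y).
\end{equation}

\textit{Step 4: the preimages form a regular set.} Consider the symmetric set
\[
Z=\{z\notin X\cup\{0\}:|z|\le m+1,\ g(z)\in Y\}.
\]
Let $z\in Z$ and $\beta=g(z)$. If $\beta\ne g(0)$, then $|\beta-g(0)|\ll|z|\ll1$, and so $w(z)\ll w(\beta-g(0))$. If $\beta=g(0)$, then $w(z)=O(1)$ by (\ref{bounded}). Thus (F1) and Lemma~\ref{classes} give $\sum_{z\in Z}w(z)=O(N)$.

By (\ref{critical}) and (\ref{bounded}), we have $|z-\zeta_j|\ge e^{-O(N)}$. By (F2) and Lemma~\ref{union}, we have $|z-x|\ge e^{-O(Nw(z))}$ for all $x\in X$. Let $V$ be the monic polynomial, of degree at most $\nu$, with the same zeros as $g'$ in the disc of radius $r$. The quotient $V/g'$ is holomorphic in this disc and is $O(1)$ on its boundary. Hence
\begin{equation}\label{simple}
|g'(z)|\gg|V(z)|\ge e^{-O(Nw(z))}.
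\end{equation}
Next, $P_Z$ divides $\Phi=\prod_{\beta'\in Y}(g-\beta')$. On the circle of radius $m+2$ we have $|P_Z|\ge1$ and, by (\ref{Y}), $|\Phi|\le e^{O(N)}$. So $|\Phi/P_Z|\le e^{O(N)}$ inside this circle. Evaluating at $z$, and using (\ref{Y}) and (\ref{simple}), we get
\[
|P_Z'(z)|\ge e^{-O(N)}|g'(z)|\prod_{\beta'\in Y\setminus\{\beta\}}|\beta-\beta'|\ge e^{-O(Nw(z))}.
\]
Since $Z$ has $O(N)$ points and diameter $O(1)$, it follows that $E(Z,z)=O(Nw(z))$. So $Z$ is $O(N)$-regular. By (F2) and Lemma~\ref{union}, the set $X\cup Z$ is $M_0$-regular for some integer $M_0=O(N)$ with $M_0\geq N$.

\textit{Step 5: making the preimages algebraic.} Put $M=3M_0$ and $L=4c_0M$. For $z\in Z$ and $\beta=g(z)$, let $\theta=\beta+i$ if $z\notin\R$ and $\beta\in\R$, and let $\theta=\beta$ otherwise. Then $\theta$ is real exactly when $z$ is.

In the first case, $\Q(\theta)=\Q(\beta,i)$. For if $i\notin\Q(\theta)$, the minimal polynomial $\mu$ of $\theta$ would remain irreducible over $\Q(i)$. Since $\overline\theta=\theta-2i$, the polynomials $\mu(x)$ and $\mu(x-2i)$ would have the common root $\theta$ and so would be equal, which is impossible.

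Lemma~\ref{approx} now gives $z^*\in\QQ_{2m}$ with
\[
\Q(z^*)=\Q(\theta),\qquad|z^*-z|\le e^{-Lw(z)},\qquad h(z^*)=O(Nw(z)).
\]
We make conjugate choices at conjugate points. Each pair $(z^*,\beta)$ is tight.

Every $z\in Z$ has moved by at most a quarter of its distance to the other points of $X\cup Z\cup\{0\}$. So mutual distances and weights change by a factor at most $2$. Hence the $z^*$ are distinct and lie outside $X\cup\{0\}$, and the set $X'=X\cup\{z^*:z\in Z\}$ is $M$-regular. Also $|\beta-g(z^*)|\ll e^{-2c_0Mw(z^*)}$, so the targets $y_{z^*,s}=\beta$ satisfy (\ref{target}). We enlarge $X$ to $X'$ as in Step 2, with these targets.

Let us check that (2) will hold for this pair $(l,s)$ once all the pairs have been treated. We keep the meaning that $g$ and $X$ had in Step 4. If $F$ is as in (2), then $F^{(s)}(0)=g(0)$, and $|F^{(s)}-g|=O(e^{-N})<\eta$ on $|z|\le m+1$. Let $\beta\in Y$, and take $r_\beta\in(m,m+1)$ with $|g-\beta|\ge\eta$ on $|z|=r_\beta$. By Rouch\'e's theorem, $F^{(s)}-\beta$ and $g-\beta$ have the same number of zeros in $|z|<r_\beta$.

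A zero of $g-\beta$ in $X\cup\{0\}$ has multiplicity at most $2$, so it is a zero of $F^{(s)}-\beta$ of at least the same multiplicity. Any other zero $z$ of $g-\beta$ in this disc belongs to $Z$, is simple by (\ref{simple}), and lies at distance $\gg\eta$ from the boundary. So $z^*$ is still in the disc, and $F^{(s)}(z^*)=\beta$. This accounts for all the zeros of $F^{(s)}-\beta$ in the disc. They therefore lie in $X'\cup\{0\}\subseteq\tilde X\cup\{0\}$.
\end{proof}

Now we construct $f$. We define stages $(p_j,X_j,n_j)$ of size $N_j$, starting from $(1+z+z^2+z^3,\emptyset,4)$ for $j=0$. In round $j$ we apply Proposition~\ref{round} with some $m=m_j$ and $B=B_m$, and we put $N_{j+1}=C_mN_j$, where $C_m=C(m,B_m)$. We allow the level $m$ in round $j$ only if
\begin{equation}\label{allowed}
n_j>m,\qquad N_j\ge C_m,\qquad\omega(\log N_j)\ge C_m^2.
\end{equation}
Take $m_0=3$, $B_3=\|p_0\|_3+1$, and $N_0\geq 4$ so large that (\ref{allowed}) holds.

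Suppose that the level $m$ is used for the first time in round $j$. At that moment we fix a number $B_{m+1}$ larger than $\|p_j\|_{m+1}+1$ and than the logarithmic heights of the first $m+1$ coefficients of $p_j$. These coefficients never change again, and all the corrections from then on have total $\|\cdot\|_{m+1}$-norm at most $\sum_ke^{-N_k}<1$. So the bound $B_{m+1}$ remains valid in every later round, and $C_{m+1}$ is known in advance. We keep using the level $m$ until the first later round in which (\ref{allowed}) holds for $m+1$, and then we pass to the level $m+1$. That round exists because $\omega$ is unbounded. Thus $m_j\to\infty$. Since $N_{j+1}\le N_j^2$, we deduce from (\ref{allowed}) that
\begin{equation}\label{slow}
N_{j+2}\le N_j\,\omega(2\log N_j).
\end{equation}

The polynomials $p_j$ converge in every norm $\|\cdot\|_m$ to an entire function $f=\sum a_nz^n$. All the $a_n$ are nonzero rationals, so $f$ is transcendental. Since round $j$ offers two choices for $a_{N_j}$, we obtain uncountably many functions. The difference $f-p_{j+1}$ vanishes to order at least $m_j$ on $X_{j+1}\cup\{0\}$, and
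\[
\|f-p_{j+1}\|_{m_j}\le\sum_{k>j}e^{-N_k}\le e^{-N_j}.
\]
So property (2) applies to $F=f$ in every round.

If $\a$ or $f^{(s)}(\a)$ is algebraic, then (1) or (2) shows that $\a\in X_j\cup\{0\}$ for all large $j$. Hence (a) follows from (i) and (iii).

Next, fix $s$, $R$ and $\A=\A_l$. The sets $\A(N)$ are finite and increase with $N$. So all but finitely many $\gamma\in\A$ belong to $\A(N_{j+1})\setminus\A(N_j)$ for some $j$ with $m_j\ge\max\{l,s+3,R\}$. For such $\gamma$ we have $N_jw(\gamma)<H(\gamma)^\kappa$, and (\ref{slow}) gives
\begin{equation}\label{final}
N_{j+2}\,w(\gamma)\le H(\gamma)^\kappa\,\omega(2\kappa h(\gamma)).
\end{equation}
By (1), $\gamma\in X_{j+2}$, and so $h(f^{(s)}(\gamma))\le N_{j+2}w(\gamma)$ by (iii). Since $2\kappa h(\gamma)\le H(\gamma)$ for all but finitely many $\gamma\in\A$, this proves (b).

To prove (c) we may discard finitely many $\beta$, because each one has finitely many preimages in $|z|\le R$, all algebraic. We may then suppose that $\gamma=\beta-f^{(s)}(0)$ is as above and, as $H(\gamma)\asymp H(\beta)$, that $2\kappa h(\gamma)\le H(\beta)$. By (2), we have $\a\in X_{j+2}$. Since $|\gamma|\ll|\a|\le R$, we have $w(\a)\ll w(\gamma)$. So (ii) and (\ref{final}) yield
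\[
h(\a)\le N_{j+2}\,w(\a)\ll H(\beta)^\kappa\,\omega(H(\beta)).
\]
Finally, if $N_j<n\le N_{j+1}$, then (i) and (\ref{slow}) give $h(a_n)\le N_{j+2}\le n\,\omega(n)$. This proves (d).
\qed

\section{The proof of Theorem \ref{2}}

Let $\a_1,\a_2,\ldots$ be the elements of $\A$ in the closed unit disc, in order of nondecreasing height. Since $H(1/\a)=H(\a)$, it follows from (\ref{count}) that $H(\a_t)^\kappa\asymp t$. We shall use the following form of Schwarz's lemma. If $\rho>1$, and $\phi$ is holomorphic on $|z|\le\rho r$ and has $k$ zeros in $|z|\le r$, then
\begin{equation}\label{schwarz}
\max_{|z|\le r}|\phi(z)|\le\Big(\frac2{\rho-1}\Big)^k\max_{|z|=\rho r}|\phi(z)|.
\end{equation}

We attach a function $g$ to each $f$. If $f\in\mathcal I(\A,\omega)$, we take $g=f$. Suppose that $f\in\mathcal P(\A,\omega)$. The image under $f$ of $\{z:f'(z)\ne0\}$ is open, connected and dense, so it contains a rational number $q$. For a large integer $\ell$, there is then a function $g$, holomorphic on $|z|\le100$, with
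\begin{equation}\label{inverse}
f(g(z))=q+z/\ell.
\end{equation}
This function is injective and transcendental, and together with $q$ and $\ell$ it determines $f$. In both cases there are an integer $D$ and numbers $H_t\asymp t^{1/\kappa}$ such that
\begin{equation}\label{gt}
g(\a_t)\in\QQ_D,\qquad h(g(\a_t))\ll t\,\omega(H_t)\qquad(t\ge1).
\end{equation}

We begin with (a). Suppose that $\omega$ is bounded and that one of the two sets is uncountable. Then there are positive integers $D,\lambda$ such that uncountably many of its members satisfy
\[
g(\a_t)\in\QQ_D\quad\text{and}\quad h(g(\a_t))\le\lambda t\quad(t\ge1),\qquad\max_{|z|\le2}|g(z)|\le\lambda.
\]
In the case of $\mathcal P$ we may also assume that they have the same $q$ and $\ell$. Put $c=D^2(2\lambda+1)$ and $\rho=1+2e^c$. By separability, we can find among these functions some $f$ and a sequence $f_k\ne f$ such that
\[
\e_k:=\max_{|z|\le\rho\lambda}|f_k(z)-f(z)|\to0,\qquad\max_{|z|\le2}|g_k(z)-g(z)|\to0.
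\]
As $g_k\ne g$, there is a least $t=t(k)$ with $g_k(\a_t)\ne g(\a_t)$. In both cases $f_k-f$ has $t-1$ zeros in $|z|\le\lambda$, namely the $\a_j$ or the $g(\a_j)$ with $j<t$. By (\ref{schwarz}), $|f_k-f|\le\e_ke^{-c(t-1)}$ on this disc. We claim that, for large $k$,
\begin{equation}\label{close}
|g_k(\a_t)-g(\a_t)|\ll\e_ke^{-ct},
\end{equation}
with a constant independent of $k$. This is clear in the case of $\mathcal I$. In the case of $\mathcal P$, the image of $|z|<2$ under $g$ is an open set containing the image of the closed unit disc. So, for large $k$, the point $x=g_k(\a_t)$ equals $g(\zeta)$ for some $|\zeta|<2$. By (\ref{inverse}), $|\zeta-\a_t|=\ell\,|f(x)-f_k(x)|$, and (\ref{close}) follows. But the left side of (\ref{close}) is at least $e^{-ct}$, by Liouville's inequality. Since $\e_k\to0$, this is a contradiction, and (a) is proved.

For (b) and (c), put $\Lambda(t)=t$ if $\A$ is a number field, and $\Lambda(t)=t/\log(t+2)$ otherwise. (For $\QQ_1=\Q$, part (c) follows from part (b).)

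\begin{lemma}\label{schneider}
Let $\rho\ge100$ and $\lambda>0$. Let $g$ be transcendental and holomorphic on $|z|\le\rho$. Suppose that $g(\a_t)\in\QQ_D$ for all $t$, and that $h(g(\a_t))\le\lambda\Lambda(t)$ for all large $t$. Then, for every integer $L\ge2$,
\[
\log\rho\ll_{\A,D}L^{-1/2}+L\lambda.
\]
\end{lemma}

\begin{proof}
The implied constants depend only on $\A$ and $D$. Put $\delta=dD$ and $\theta=c_1(L^{-1/2}+L\lambda)$, where $c_1=c_1(\A,D)$ is large. Let $N$ be a multiple of $L$ which is large in terms of all the other data. If $\A$ is a number field, set
\[
n=N/L,\qquad J=(4\delta+7)L,\qquad e_k(z)=\frac1{z-3-\a_k}.
\]
Otherwise, set
\[
n=\Big\lceil\frac N{L\log N}\Big\rceil,\qquad J=(4\delta+7)L\lceil\log N\rceil,\qquad e_k(z)=z^{k-1}.
\]
In both cases $nJ\ge(4\delta+7)N$. Consider the functions
\[
F(z)=\sum_{k=1}^n\sum_{j=0}^{J-1}b_{kj}\,e_k(z)g(z)^j,\qquad b_{kj}\in\Z,\quad|b_{kj}|\le e^{\theta N}.
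\]
For $|z|\le1$ and for $|z|=\rho$, we have $|e_kg^j|\le e^{o(N)}$ as $N\to\infty$, and so $|F(z)|\le\frac14e^{2\theta N}$. Each $F(\a_t)$ has degree at most $\delta$. We claim that
\begin{equation}\label{hF}
h(F(\a_t))\le2\theta T,\qquad\text{where }T=\max\{t,N\}.
\end{equation}
Since $N$ is large, $h(g(\a_t))\le\lambda\Lambda(T)$ for every $t$. Hence $Jh(g(\a_t))\ll L\lambda T$. When $e_k=z^{k-1}$, we have
\[
h(F(\a_t))\le\theta N+\log(nJ)+nh(\a_t)+Jh(g(\a_t)).
\]
Here $nh(\a_t)\ll n\log T\ll T/L$, and (\ref{hF}) follows.

In the case of a number field, write $\a_t=a/b$ and $3+\a_k=u/v$ as in (\ref{mink}), so that $e_k(\a_t)=bv/(av-bu)$. All conjugates of the nonzero algebraic integers $bv$ and $av-bu$ are $O((nT)^{1/(2d)})$. So the norm of $av-bu$ is at most $S$ in absolute value, for an integer $S\ll\sqrt{nT}\le L^{-1/2}T$ independent of $k$. Thus $av-bu$ divides $W=\operatorname{lcm}(1,\ldots,S)$, and $W\leq e^{O(S)}$ by Chebyshev's estimate. All the numbers $We_k(\a_t)$ are therefore algebraic integers, with conjugates of modulus at most $e^{O(S)}$. It follows that
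\[
h(F(\a_t))\le\theta N+\log(nJ)+O(S)+Jh(g(\a_t)),
\]
and we get (\ref{hF}) again.

Let now the $b_{kj}$ run over the integers between $0$ and $e^{\theta N}$. This gives at least $e^{(4\delta+7)\theta N^2}$ choices. The corresponding vectors $(F(\a_t))_{t\le N}\in\R^{2N}$ are covered by at most $(2e^{(2\delta+3)\theta N})^{2N}$ cubes of side $\frac12e^{-(2\delta+1)\theta N}$. As there are more choices than cubes, subtracting two of them gives a nonzero family $(b_{kj})$ with $|F(\a_t)|\le e^{-(2\delta+1)\theta N}$ for all $t\le N$. By (\ref{hF}) and Liouville's inequality, $F(\a_t)=0$ for $t\le N$.

The $e_k$ are linearly independent and $g$ is transcendental, so $F$ does not vanish identically. Hence there is a least $t>N$ with $F(\a_t)\ne0$. Let $\Pi=\prod_{k\le n}(z-3-\a_k)$ in the case of a number field, and $\Pi=1$ otherwise. Then $\Pi F$ is holomorphic on $|z|\le\rho$. Also, $|\Pi|\ge1$ on $|z|\le1$, and $|\Pi|\le(\rho+4)^{N/2}$ on $|z|=\rho$. By Liouville's inequality and (\ref{schwarz}),
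\[
e^{-2\delta\theta t}\le|F(\a_t)|\le\bigg(\frac{2\sqrt{\rho+4}}{\rho-1}\bigg)^{t-1}e^{2\theta N}\le\rho^{-t/8}e^{2\theta t}.
\]
Thus $\log\rho\le16(\delta+1)\theta$.
\end{proof}

Suppose that $f\in\mathcal I(\A,\omega)$, with $\omega$ as in (b) or (c). By (\ref{gt}), Lemma~\ref{schneider} applies to $g=f$ with a fixed $\lambda$, with $L=2$ and with arbitrarily large $\rho$, which is absurd. Suppose instead that $f\in\mathcal P(\A,\omega)$, with $\omega$ as in (b) or (c). Then the lemma applies to the function $g$ of (\ref{inverse}) with $\rho=100$ and every $\lambda>0$. Taking $\lambda=L^{-2}$ and letting $L\to\infty$, we reach a contradiction again.
\qed

\end{document}
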